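\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pen}{\kappa}

\title{Credible Auctions via Posted Prices:\\ A Short Proof for the Sequential Revelation Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auctioneer who controls shill bidders can abort a secure computation after seeing its result.
The \emph{Sequential Revelation Auction} (SRA) of \citet{Ferreira26} limits the damage by computing only the winner's identity and fining every abort.
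Ferreira proves that a fine of $\sum_{i=1}^n \rev(F_i)$, the sum of the monopoly revenues, makes this constant-round optimal auction credible for all product distributions with densities and vanishing revenue tails.
That proof reduces the auctioneer to threshold strategies and then bounds a truncated ironed virtual surplus.
We give a short proof of the same theorem, with the same fine, that needs neither step.
To a single bidder, every deviation is a descending sequence of posted prices.
One pointwise inequality shows that the fines cancel all of these prices except the last, and the last prices of the $n$ bidders form a truthful auction.
We also show that the SRA's rule of fining inconsistent openings must be enforced even in aborted computations, and how to enforce it.
\end{abstract}

\section{Introduction}

A seller who runs her own auction can invent bidders, and can withdraw them when their bids turn out to be inconvenient.
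\citet{AkbarpourLi} call an auction \emph{credible} if no deviation that escapes the bidders' notice raises the seller's revenue.
In their model, an auction that is optimal, truthful and credible must be ascending, and may take arbitrarily many rounds.
\citet{FerreiraWeinberg} reach two rounds using commitments and fines, but for heavy-tailed values no fine makes their auction credible.

\citet{Ferreira26} removes this obstacle with the \emph{Sequential Revelation Auction} (SRA).
Participants commit to their bids, and a secure multi-party computation (MPC) announces the winner and nothing more.
A participant who aborts loses a collateral $\pen$, and the computation is repeated without it.
The main theorem of that paper states that the SRA is revenue-optimal, takes constant rounds when played honestly, and is credible once $\pen \ge \sum_i \rev(F_i)$.

We give a simpler proof of this theorem.
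Its only input from auction theory is the optimality of Myerson's mechanism, and it performs no calculation with virtual values.

\subsection{Technical Overview}

Take one bidder with monopoly revenue $R$, and let the fine be $R$.
The highest remaining shill sets a price, and the MPC reports whether the bidder accepts it.
Moving to a lower price costs a fine.
A deviation is thus a list of prices $c_1 \ge \dots \ge c_T$.
None is below the reserve, and the reserve is at least $R$.

Now imagine that the process does not stop at the first accepted price: the auctioneer pays all $T-1$ fines, and the bidder buys again at every later price.
This can only help the auctioneer, because each extra fine of $R$ comes with an extra sale worth at least $R$.
But the imagined process is just $T$ posted prices and $T-1$ fines, and a posted price earns at most $R$ in expectation.
The fines therefore cancel the first $T-1$ prices, and a single posted price is left.

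With $n$ bidders, we fix the other values and apply this argument to bidder $i$, using a share $\rev(F_i)$ of each fine.
The list of prices is read off the run in which the MPC ignores $i$.
This handles adaptive strategies directly, because the true run agrees with that run until $i$ is first named.
The $n$ leftover prices form a truthful auction, which cannot beat the optimal one.

\subsection{Our Contribution}

\begin{enumerate}
\item \textbf{A short proof.}
We prove the main theorem of \citet{Ferreira26} with its hypotheses and its fine unchanged (Theorem~\ref{thm:main}).
The original proof refines the set of deviations, reduces them to threshold strategies through Kuhn's theorem, and sums over the shill at which the aborts stop.
Each term is bounded by an Information Leakage Lemma, which rests on integration by parts and an ironing identity on a truncated domain.
Inequality~\eqref{eq:pointwise} below replaces all of these steps.

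\item \textbf{A clarification of the model.}
\citet[Section~4]{Ferreira26} stipulates that a party who gives the MPC an inconsistent opening is excluded and fined, and we work under that rule.
The pseudocode there applies the rule only to computations that are not aborted.
We show that the theorem is false if aborted computations are exempt, and that a small change to the computed function closes the gap (Section~\ref{sec:openings}).
The deviations analyzed in that paper all use consistent openings, so our proof covers them under either reading.
\end{enumerate}

\subsection{Related Work}

\paragraph*{Credible Auctions.}
The protocol, the theorem and the only earlier proof known to us are due to \citet{Ferreira26}, who also shows that the fine cannot be lowered for truncated equal-revenue distributions.
Before that, \citet{EssaidiFW} obtained constant \emph{expected} rounds for i.i.d.\ bidders.
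\citet{ChitraFK} studied commitment-based auctions with broadcast, and \citet{GaneshZhang} extended them to matroids.

\paragraph*{Techniques.}
Charging each abort against its own fine is the plan of \citet{Ferreira26}.
The two numerical facts we use, that a posted price earns at most $\rev(F_i)$ and that the reserve is at least $\rev(F_i)$, also finish the proof of his Information Leakage Lemma.
Bounding a deviation by a truthful auction goes back to \citet{AkbarpourLi}, and is used by \citet{FerreiraWeinberg} and \citet{EssaidiFW}.
\citet{GaneshZhang} analyze a commit--reveal auction through a single-bidder problem, treating burned fines as discounts to the winners.
What we add is the comparison with the run that ignores one bidder, and the completion of that run by imagined sales.

\paragraph*{Secure Multi-Party Computation.}
Without an honest majority, aborts cannot be prevented in general \citep{Cleve86}, but they can be attributed to a corrupted party \citep{IOZ14}, even in constant rounds \citep{BaumOSS}.
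We use these results only to implement the protocol.

\subsection{Paper Organization}

Sections~\ref{sec:prelim} and~\ref{sec:protocol} recall the model and the protocol.
Section~\ref{sec:abort} proves the bound for one bidder, and Section~\ref{sec:credible} deduces the theorem.
Section~\ref{sec:openings}, on which the proof does not depend, discusses inconsistent openings.

\section{Preliminaries}\label{sec:prelim}

One item is for sale to a set $N=\{1,\dots,n\}$ of \emph{real bidders} with quasi-linear utilities and independent values $v_i \sim F_i$ on $[0,\infty)$.
Each $F_i$ has a density and a vanishing revenue tail, meaning that $v(1-F_i(v)) \to 0$ as $v\to\infty$.
Its \emph{monopoly revenue}
\[
R_i \;=\; \rev(F_i) \;=\; \sup_{c \ge 0}\; c \cdot \Pr[v_i \ge c]
\]
is then finite.
The auctioneer may add finitely many \emph{shills}.
Every participant registers a distribution and submits a bid.
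Real bidder $i$ registers $F_i$ and bids $v_i$, while the auctioneer chooses both for her shills.

\begin{definition}[Ranking]
Participants are ranked by the ironed virtual values \citep{Myerson81} of their bids under their registered distributions.
Ties go to the larger ironed bid, and then to the smaller index.
(The ironed bid is the left end of the ironed interval containing the bid, or the bid itself if there is no such interval.)
A participant is \emph{eligible} if its ironed virtual value is non-negative; bids below the support are ineligible.
\end{definition}

The ranking is a strict total order, and the comparison of two participants does not depend on anyone else.
Raising a bid preserves eligibility and never lowers the rank.
These properties and Theorem~\ref{thm:myerson} are all that our proof uses about the ranking.

\begin{definition}[Myerson mechanism]
The \emph{winner} of a set $A$ of participants is its highest-ranked eligible member, or $\bot$ if it has none.
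If $i$ wins $A$, its payment $p_i(A)$ is the infimum of the bids with which it would win $A$.
Otherwise $p_i(A)=0$.
\end{definition}

Call a mechanism \emph{truthful} if it is dominant-strategy incentive compatible and individually rational.

\begin{theorem}[\citealp{Myerson81}]\label{thm:myerson}
For every non-empty $A \subseteq N$, the Myerson mechanism on $A$ is truthful, and it maximizes expected revenue among truthful mechanisms that sell one item to the bidders in $A$.
\end{theorem}

See also \citet{MonteiroSvaiter} for general distributions.
We write $\OPT$ for the optimal revenue when $A=N$.

\begin{lemma}[Threshold payments]\label{lem:threshold}
Let $i \in A$ be a real bidder, and fix the bids of the other participants.
\begin{enumerate}
\item[(a)] In $A$, bidder $i$ faces a posted price, and $\E_{v_i}[p_i(A)] \le R_i$.
\item[(b)] If $i$ wins $A$ and $i \in B \subseteq A$, then $i$ wins $B$ and $R_i \le p_i(B) \le p_i(A)$.
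\end{enumerate}
\end{lemma}

\begin{proof}
The bids with which $i$ wins $A$ form an upward-closed set $W$.
If $W$ is empty, the price is infinite and $i$ pays nothing.
Otherwise $i$ pays $c=\inf W$ when $v_i \in W$, and $c\Pr[v_i \in W] \le R_i$.
This gives (a).

Removing competitors can only enlarge $W$.
So in (b), bidder $i$ wins both $B$ and $\{i\}$, and $p_i(\{i\}) \le p_i(B) \le p_i(A)$.
When alone, $i$ pays either one fixed price or nothing, and its expected payment is at least $R_i$ by Theorem~\ref{thm:myerson}.
That price is therefore at least $R_i$.
\end{proof}

\subsection{Credibility}

\begin{definition}[\citealp{AkbarpourLi,Ferreira26}]
A deviation by the auctioneer is \emph{safe} if each real bidder's view is indistinguishable from its view in an honest execution, for some behavior of the other participants.
The \emph{revenue} of a deviation is the expectation of the real bidders' payments minus the collateral lost by shills.
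A protocol is \emph{credible} if no safe deviation has higher revenue than the honest execution without shills.
\end{definition}

\subsection{Cryptography}

Like \citet{Ferreira26}, we analyze incentives with ideal primitives.
Commitments are hiding, binding and non-malleable, so shill bids are chosen independently of the real values and cannot be changed later.
An MPC \emph{with identifiable abort} behaves as a trusted party that collects the inputs and shows the corrupted parties their outputs first.
The adversary then either lets the other outputs be delivered or aborts.
In the latter case the honest parties learn only the name of one corrupted party, chosen by the adversary.

\begin{theorem}[\citealp{IOZ14,BaumOSS}]\label{thm:mpc}
Given a broadcast channel and standard cryptographic assumptions, every efficiently computable functionality has a constant-round protocol that is secure with identifiable abort against a static adversary corrupting any number of parties.
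\end{theorem}

\section{The Protocol}\label{sec:protocol}

\begin{definition}[SRA with penalty $\pen$; {\citealp[Section~4]{Ferreira26}}]\label{def:sra}
All participants start out \emph{active}.
A participant that is \emph{excluded} is never active again.
\begin{enumerate}
\item \textbf{Commit.}
Each participant registers a distribution, deposits $\pen$, and broadcasts a commitment to its bid.
\item \textbf{Call.}\label{step:call}
The active participants privately submit their openings to an MPC, the \emph{Winner Determination Gadget}.
The gadget ranks the set $A$ of parties whose openings match their commitments, and outputs the winner of $A$ and the list of inconsistent parties.
Every inconsistent party is excluded.
If the call is aborted, the identified party is also excluded and this step is repeated.
\item \textbf{Winner opens.}
If the winner is $\bot$, the item is unsold and the protocol skips to Step~\ref{step:settle}.
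Otherwise the winner opens its commitment publicly and transfers its bid to the auctioneer.
If it refuses, it is excluded and the protocol returns to Step~\ref{step:call}.
\item \textbf{Losers open.}
The other active participants open their commitments, and those who refuse are excluded.
The winner $i$ receives the item and a refund that brings its payment down to $p_i(B)$, where $B$ is the set of participants still active.
\item \textbf{Settle.}\label{step:settle}
The collateral of excluded participants is burned, and the rest is returned.
\end{enumerate}
\end{definition}

\subsection{Characterizing Deviations}

The allocation, the refund and the fate of the collateral are determined by the public transcript, so tampering with them is not safe.
A safe deviation is therefore a way of operating the shills, and we allow every such way.
The auctioneer may randomize, abort any call in the name of any active shill, submit inconsistent openings, and withhold any shill's opening, all as a function of everything she has seen.
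Let $P_i$ be the final payment of real bidder $i$, and let $K$ be the number of excluded shills.
The revenue of the deviation is $\E[\sum_{i \in N} P_i - \pen K]$.

\begin{observation}\label{obs:runs}
Fix the auctioneer's random coins, and hence the shills and their bids.
\begin{enumerate}
\item[(i)] The set ranked by a call contains $N$, the set ranked by any later call, and the final set $B$.
\item[(ii)] A run that reaches its $t$-th call has $K \ge t-1$.
\item[(iii)] Whether there is a $t$-th call, and which set it ranks, is determined by the winners that the earlier calls showed to the auctioneer.
\end{enumerate}
\end{observation}

\begin{proof}
Real bidders are never excluded, and a party left out of a call is excluded for good; this gives (i).
A call is repeated only after an abort or a refusal, each of which excludes an active shill; this gives (ii).
A real bid is opened only when no further call can occur.
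Until then, the winners are the auctioneer's only information about the real values; this gives (iii).
\end{proof}

\section{Bounding the Value of an Abort}\label{sec:abort}

The following lemma says that once bidder $i$ is credited with $R_i$ for each excluded shill, the auctioneer gets no more from $i$ than from a single posted price.

\begin{lemma}[Last Price Lemma]\label{lem:last}
Fix the auctioneer's coins, a real bidder $i$, and the other values $v_{-i}$.
There is a set of participants $L_i \supseteq N$, not depending on $v_i$, such that
\[
\E_{v_i}[\,P_i - R_i K\,] \;\le\; \E_{v_i}[\,p_i(L_i)\,].
\]
\end{lemma}

\begin{proof}
Consider the \emph{reference run}, in which the gadget treats $i$ as ineligible.
Let $A_1 \supseteq \dots \supseteq A_T \supseteq N$ be the sets that its calls rank.
There are finitely many by Observation~\ref{obs:runs}(ii), and they do not depend on $v_i$.
Put $L_i = A_T$.

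If $i$ does not win $A_t$, then ignoring $i$ does not change the winner of $A_t$.
By Observation~\ref{obs:runs}(iii) and induction, the true run therefore makes the same calls as the reference run, up to and including the first call that $i$ wins.
We claim that for every $v_i$,
\begin{equation}\label{eq:pointwise}
P_i - R_i K \;\le\; \sum_{t=1}^{T} p_i(A_t) \;-\; (T-1)R_i .
\end{equation}

If $i$ wins none of the sets $A_t$, then the true run has exactly these $T$ calls.
Hence $P_i=0$ and $K \ge T-1$, and \eqref{eq:pointwise} holds.

Otherwise let $A_s$ be the first set that $i$ wins.
The true run reaches its $s$-th call, so $K \ge s-1$.
Its final price is computed on a subset of $A_s$, so $P_i \le p_i(A_s)$ by Lemma~\ref{lem:threshold}(b).
The same lemma gives $p_i(A_t) \ge R_i$ for all $t>s$.
Thus the right side of \eqref{eq:pointwise} is at least
\[
P_i + (T-s)R_i - (T-1)R_i \;=\; P_i-(s-1)R_i \;\ge\; P_i - R_iK .
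\]

Now take the expectation of \eqref{eq:pointwise} over $v_i$.
By Lemma~\ref{lem:threshold}(a), each of the first $T-1$ terms of the sum contributes at most $R_i$.
Together they are cancelled by $(T-1)R_i$, which leaves $\E_{v_i}[p_i(A_T)]$.
\end{proof}

\section{Credibility of the Sequential Revelation Auction}\label{sec:credible}

\begin{theorem}[\citealp{Ferreira26}]\label{thm:main}
Let the values be independent, with distributions $F_1,\dots,F_n$ that have densities and vanishing revenue tails.
If $\pen \ge \sum_{i=1}^n \rev(F_i)$, then the SRA is credible and implements the truthful revenue-optimal auction.
Its honest execution takes a constant number of rounds.
\end{theorem}

\begin{proof}
The honest execution consists of the commitments, one call, two rounds of openings and the settlement.
By Theorem~\ref{thm:mpc} this takes constant rounds.
Its outcome is that of the Myerson mechanism on $N$, which is truthful and earns $\OPT$.

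Fix a safe deviation and the auctioneer's coins, and let $L_i=L_i(v_{-i})$ be the sets given by Lemma~\ref{lem:last}.
(They are determined by finitely many comparisons of bids, so they are measurable.)
Consider the mechanism that sells to $i$ at the price $p_i(L_i)$ exactly when $i$ wins $L_i$.
It sells at most one item, because a real bidder who wins $L_i \supseteq N$ also wins $N$.
It is truthful, because each bidder faces a posted price that depends only on the others' reports.
Its expected revenue is therefore at most $\OPT$.
Using $\pen \ge \sum_i R_i$, and then Lemma~\ref{lem:last} averaged over the independent values $v_{-i}$, we get
\[
\E\Big[\sum_{i \in N} P_i - \pen K\Big]
\;\le\; \sum_{i \in N} \E[\,P_i - R_i K\,]
\;\le\; \sum_{i \in N} \E[\,p_i(L_i)\,]
\;\le\; \OPT .
\]
Averaging over the coins shows that no safe deviation earns more than the honest execution.
\end{proof}

\section{Inconsistent Openings}\label{sec:openings}

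Step~\ref{step:call} excludes every inconsistent party.
With a generic MPC this needs care, since an abort hides the list of inconsistent parties from the real bidders and names just one shill.

\paragraph*{A remedy.}
Whenever some opening is inconsistent, let the gadget output \emph{only} the list of inconsistent parties, and let the protocol invoke it again after excluding them (or, if it is aborted, after excluding the identified party).
Such an invocation tells the auctioneer nothing new, so we do not count it as a call.
Every remaining call ranks the entire active set, and Observation~\ref{obs:runs} holds as before.
The honest execution is unchanged.
So Theorem~\ref{thm:main} holds for this version by the same proof, using only black-box identifiable abort.

\paragraph*{A lower bound.}
Some such precaution is necessary.
Without it, the auctioneer can hide her high shills for one call and test a low price for the cost of a single fine.
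The following example combines that test with the geometric shill bids and the distribution of \citet[Section~8]{Ferreira26}.

\begin{proposition}\label{prop:probe}
Suppose that the gadget is as in Definition~\ref{def:sra}, but that an aborted call excludes only the identified party.
For every $\pen \ge 0$ there is a one-bidder instance, with a density, a vanishing revenue tail and $\rev(F)=1$, on which the protocol is not credible.
\end{proposition}

\begin{proof}
Let $a=4\pen+2$, let $k>4\pen$ be an integer, and put $H=2^k a$.
Let $\Pr[v>y]$ equal $1/y$ on $[1,H]$ and $e^{-(y-H)/H}/H$ beyond $H$.
This distribution is regular with virtual value $\max\{v-H,0\}$, and $\OPT=\rev(F)=1$.
The auctioneer registers it for all her shills, so participants are ranked by their bids.
She enters shills $s_0,\dots,s_k$, where $s_j$ bids $2^j a$, and a decoy bidding $1$.

In the first call, $s_1,\dots,s_k$ submit inconsistent openings.
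The output tells the auctioneer whether $v>a$ (ties have probability zero).
She aborts in the name of the decoy, and uses consistent openings from then on.
If $v<a$, she lets $s_k$ win and opens every shill, at no further cost.
If $v>a$, each shill that wins a call refuses to open, and the others open at the end.
The real bidder then pays the largest shill bid below $v$.
The deviation is safe, since any participant could act as these shills do.

The expected payment is
\[
\sum_{j=0}^{k-1} 2^j a\Big(\frac{1}{2^j a}-\frac{1}{2^{j+1}a}\Big) + H\cdot\frac1H \;=\; \frac k2+1,
\]
and $\E[K] \le 1+k/a$.
Since $\pen/a \le 1/4$, the revenue is at least $1+k/4-\pen>1$.
\end{proof}

\section{Conclusion}

The credibility of the SRA follows from a fact about posted prices: each earns at most the monopoly revenue in expectation, while each sale above the reserve brings in at least that much.
The protocol enters the argument only through Observation~\ref{obs:runs}.
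Densities and tail conditions enter only through Myerson's theorem and the finiteness of the fine.

\paragraph*{Richer settings.}
Any other way of implementing the Myerson mechanism that satisfies Observation~\ref{obs:runs} is credible at the same penalty.
Our argument relies on independent values.
It leaves open the questions of \citet{Ferreira26} about correlated bidders and about protocols with smaller collateral.

\end{document}
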